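\documentclass[aps,pre,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Nonautonomous matter-wave solitons in spinor Bose-Einstein condensates without the integrability condition: a sharp criterion for all-time stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact nonautonomous solitons of the spin-1 Gross-Pitaevskii equations require a parabolic trap whose strength is locked to the gain or loss. We prove that the solitons persist without this locking. We allow any smooth trap of bounded curvature, time-dependent gain, loss and interaction strength, and a magnetic field that varies in space and time. The violation of integrability is measured by one explicit time integral, the defect. For every initial state of finite atom number, the rescaled soliton amplitudes are controlled by the defect, and they converge if it is finite. A solution that starts near an $N$-soliton stays near the $N$-soliton family, with an $L^2$ error linear in the initial error and the defect. This holds for ferromagnetic and polar solitons, bound states, and any number of collisions. Under constant gain, sufficiently narrow multisolitons are therefore stable for all time in every trap of uniformly bounded curvature. The criterion is sharp: self-compressing multisolitons of width $\ell(t)$ withstand all small bounded violations of the integrability condition if and only if $\int_0^\infty\ell^2\,dt<\infty$.
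\end{abstract}

\maketitle

\section{Introduction}

A quasi-one-dimensional spin-1 Bose-Einstein condensate with equal attractive spin-independent and spin-exchange constants obeys an integrable matrix nonlinear Schr\"odinger (NLS) equation. Its bright solitons are ferromagnetic or polar \cite{Ieda}. Exact solitons also exist in time-dependent settings, provided that the trap is tuned to the other coefficients \cite{ChenLiu,Serkin,Kanna}.

Ding \emph{et al.} \cite{Ding} considered the spin-1 Gross-Pitaevskii (GP) equations with the potential $U_p(t)x^2+\gamma(t)x$ and a loss rate $\Gamma(t)$. Under the integrability condition
\begin{equation}\label{cond}
U_p=\tfrac12\dot\Gamma+\Gamma^2
\end{equation}
they obtained a Lax pair, a Darboux transform and several families of solitons. They tested stability by simulation for constant $\Gamma$. Condition (\ref{cond}) is restrictive. For constant gain it demands an expulsive, exactly parabolic potential of one particular strength, so it excludes both confining traps and free space.

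Rigorous stability results that hold for all time are available for autonomous integrable equations. For the scalar NLS equation they go back to Refs.~\cite{MP,CP}, and Koch and Tataru \cite{KT} proved stability of multisolitons uniformly in their parameters. Vector multisolitons are treated in Refs.~\cite{LingSu,HLS}, and long-time asymptotics of the spin-1 system in Ref.~\cite{TianTong}.

Away from integrability, soliton perturbation theory \cite{KM,KN} gives formal predictions. Theorems on motion in slowly varying potentials cover long but finite times, for one soliton \cite{FGJS,HZ}, for a fast collision \cite{AFS}, and for two solitons of the modified Korteweg-de Vries equation \cite{HPZ}. Westdorp and Hupkes \cite{WH} proved amplification of one Korteweg-de Vries soliton by an arbitrary finite factor. We know of no earlier theorem that follows NLS multisolitons for all time, under unlimited amplification, in a trap that violates (\ref{cond}).

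This paper answers two questions. The first is whether the nonautonomous solitons survive when (\ref{cond}) fails. We show that they do while the defect $\E(t)$ of Eq.~(\ref{defect}) is small (Theorems \ref{thm1} and \ref{thm2}). In the setting of Ref.~\cite{Ding},
\begin{equation}\label{defect0}
\E(t)=2\int_0^t\ell^2\,\bigl|U_p-\tfrac12\dot\Gamma-\Gamma^2\bigr|\,dt',\qquad \ell=\ell_0\exp\Bigl(2\int_0^t\Gamma\,dt'\Bigr),
\end{equation}
where $\ell$ is the soliton width. Thus (\ref{cond}) is the case $\E\equiv0$, whereas under gain $\E(\infty)$ can be small even if (\ref{cond}) is grossly violated. The second question is whether the finiteness of such an integral is necessary. Theorem \ref{thm3} shows that it is.

Several ingredients are borrowed. The first-order formula for the motion of eigenvalues is that of Refs.~\cite{KM,KN}. Measuring the distance to multisolitons by the deficit in a trace formula follows Ref.~\cite{KT}, and our use of the diagonal Green's function is modelled on Ref.~\cite{HKV}. The main new step is a commutator estimate. It shows that only the curvature of the trap can change the soliton amplitudes, whatever the radiation and however close the eigenvalues are.

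Section II introduces the model and the defect. Section III proves that the amplitudes of any solution are almost conserved. Section IV proves the stability theorem and applies it to several gain-loss profiles. Section V shows that the criterion is sharp, and Sec.~VI concludes.

\section{The model}

We collect the three components in a symmetric matrix and consider
\begin{equation}\label{GP}
iQ_t+Q_{xx}+2g(t)\,QQ^\dagger Q+[U(x,t)+i\Gamma(t)]Q+BQ+QB^T=0,\qquad
Q=\begin{pmatrix}\phi_{+1}&\phi_0\\ \phi_0&\phi_{-1}\end{pmatrix},
\end{equation}
for $t\ge0$. Here $g>0$ is the interaction strength, $-U$ is the real trapping potential, and $\Gamma<0$ means gain. The Hermitian $2\times2$ matrix $B(x,t)$ describes the linear Zeeman effect. The model of Ref.~\cite{Ding} is $g=1$, $B=0$, $U=U_px^2+\gamma x$.

We assume that $g\in C^2$ and $\Gamma\in C^1$. The functions $U$ and $B$ are smooth in $x$, and they and their $x$-derivatives are continuous in $(x,t)$. On bounded time intervals, $\partial_x^kU$ for $k\ge2$ and $\partial_x^kB$ for $k\ge0$ are bounded.

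The Cauchy problem is then globally well posed in $L^2$, and Schwartz data remain Schwartz. This follows from the local-in-time Strichartz estimates for such potentials \cite{Carles}. The standard argument is unaffected by the matrix structure and by the bounded term $B$.

Fix a length $\ell_0>0$, and define the width and the rescaled time by
\begin{equation}
\ell(t)=\ell_0\,\frac{g(0)}{g(t)}\exp\Bigl(2\int_0^t\Gamma\,dt'\Bigr),\qquad \tau(t)=\int_0^t\ell^{-2}\,dt'.
\end{equation}
We apply the usual lens transformation (cf.\ Refs.~\cite{Kanna,Carles}),
\begin{equation}\label{lens}
Q(x,t)=\frac{1}{\sqrt g\,\ell}\,e^{i\dot\ell x^2/(4\ell)}\,q(y,\tau),\qquad y=x/\ell .
\end{equation}
Direct substitution gives
\begin{equation}\label{q}
iq_\tau+q_{yy}+2qq^\dagger q+Vq+bq+qb^T=0,\qquad
V=\ell^2\Bigl(U-\frac{\ddot\ell}{4\ell}x^2\Bigr),\quad b=\ell^2B .
\end{equation}
Write $|q|^2=\tr(q^\dagger q)$ and $\|q\|^2=\int|q|^2dy$. Equation (\ref{q}) conserves the mass $\|q\|^2$. The map (\ref{lens}) preserves relative $L^2$ errors. We abbreviate $q(\cdot,\tau(t))$ to $q(t)$.

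The \emph{defect} is
\begin{equation}\label{defect}
\E(t)=\int_0^t\Bigl(\ell^2\Bigl\|U_{xx}-\frac{\ddot\ell}{2\ell}\Bigr\|_\infty+\ell\,\|B_x\|_\infty\Bigr)dt'
=\int_0^{\tau(t)}\bigl(\|V_{yy}\|_\infty+\|b_y\|_\infty\bigr)d\tau' .
\end{equation}
For the model of Ref.~\cite{Ding} it reduces to (\ref{defect0}). It does not involve the force $U_x$ or the field strength $|B|$.

\section{The Lax operator, Darboux transform, and almost conserved amplitudes}

In this section $q$ is any $2\times2$ matrix function in $L^2$, not necessarily symmetric. Put
\begin{equation}
J=\begin{pmatrix}-I&0\\0&I\end{pmatrix},\qquad P=P[q]=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix},\qquad L=L[q]=-iJ(\partial_y-P).
\end{equation}
Then $L\psi=\lambda\psi$ is the spectral problem $\psi_y=(i\lambda J+P)\psi$. Subscripts $12$ denote the upper right $2\times2$ block.

We use the following standard facts.

(F1) Let $L_0=L[0]$ and $\im\lambda>0$. The operator $K=(L-L_0)(L_0-\lambda)^{-1}$ has Hilbert-Schmidt norm $\|K\|_{\rm HS}=\|q\|/\sqrt{\im\lambda}$. The function $a(\lambda)=\det_2(1+K)$ is analytic in $\lambda$ and continuous in $q$. Its zeros are the eigenvalues of $L$ in the upper half-plane, with their algebraic multiplicities. Both $|a|$ and $|a|\,\|(1+K)^{-1}\|$ are at most $\exp[C(1+\|K\|_{\rm HS}^2)]$, and $a\to1$ as $\|K\|_{\rm HS}\to0$ \cite{Simon}.

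(F2) For $q\in L^1\cap L^2$, let $\Psi_-\sim e^{-i\lambda y}(I,0)^T$ as $y\to-\infty$ and $\Psi_+\sim e^{i\lambda y}(0,I)^T$ as $y\to+\infty$ be the Jost solutions. Then $a=\det\Phi$, where $\Phi=(\Psi_-,\Psi_+)$ \cite{GLM}.

(F3) For Schwartz solutions of Eq.~(\ref{q}) with $V=b=0$, the function $a$ does not depend on $\tau$ \cite{APT}.

\subsection{The Darboux transform and the radiation mass}

The first lemma is the classical removal of one eigenvalue. We include the proof to fix the formulas.

\begin{lemma}\label{darboux}
Let $q\in L^1\cap L^2$ have an eigenvalue $\lambda_1=\xi+i\eta$, $\eta>0$, with eigenfunction $\psi$. Set
\begin{equation}
\pi=\frac{\psi\psi^\dagger}{|\psi|^2},\qquad T=1-\frac{2i\eta}{\lambda-\bar\lambda_1}\,\pi,\qquad \tilde q=q+4\eta\,\pi_{12},\qquad \tilde P=P[\tilde q].
\end{equation}
Then $\tilde q\in L^1\cap L^2$, and
\begin{equation}\label{inter}
T_y=(i\lambda J+\tilde P)T-T(i\lambda J+P),\qquad \|\tilde q\|^2=\|q\|^2-4\eta,\qquad \tilde a=\frac{\lambda-\bar\lambda_1}{\lambda-\lambda_1}\,a .
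\end{equation}
\end{lemma}

\begin{proof}
With $s=\tr(J\pi)$, the spectral problem gives
\begin{equation}\label{ric}
\pi_y=[i\xi J+P,\pi]-\eta\,(J\pi+\pi J-2s\pi).
\end{equation}
The first identity in (\ref{inter}) is rational in $\lambda$. At infinity it reads $\tilde P=P-2\eta[J,\pi]$, which is the definition of $\tilde q$. Its residue at $\bar\lambda_1$ is (\ref{ric}).

The function $\psi$ is a combination of the columns of $\Psi_-$, and also of those of $\Psi_+$. Hence $\pi$ has limits at $\pm\infty$, and $s(\pm\infty)=\pm1$. By (\ref{ric}), $\partial_y\pi_{12}=2(\eta s-i\xi)\pi_{12}+O(|q|)$. Since $\pi_{12}$ is bounded, this implies $\pi_{12}\in L^1$.

Using $4|\pi_{12}|^2=1-s^2$ in (\ref{ric}), we find $s_y=-4\re\tr(q^\dagger\pi_{12})-8\eta|\pi_{12}|^2$. This says $|\tilde q|^2-|q|^2=-2\eta s_y$, and integration gives the mass formula.

Finally, $T\Psi_\pm=\tilde\Psi_\pm t_\pm$, where $t_\pm$ are diagonal blocks of $T(\pm\infty)$. All of $T$, $t_+$ and $t_-$ have determinant $(\lambda-\lambda_1)/(\lambda-\bar\lambda_1)$. The formula for $\tilde a$ follows from (F2).
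\end{proof}

Let $\lambda_j$ be the eigenvalues in the upper half-plane, repeated according to algebraic multiplicity, and let $\eta_j=\im\lambda_j$. Iterating Lemma \ref{darboux} gives
\begin{equation}\label{trace}
4\sum_j\eta_j\le\|q\|^2 .
\end{equation}
This extends to all $q\in L^2$ by (F1) and Hurwitz's theorem. We order $\eta_1\ge\eta_2\ge\dots$, fill the list with zeros if it is finite, and call the $\eta_j$ the \emph{amplitudes}. Define
\begin{equation}
S_k=\eta_1+\dots+\eta_k,\qquad D_k=\|q\|^2-4S_k\ge0 .
\end{equation}
The quantity $D_k$ is the mass left after the $k$ tallest solitons are removed.

\subsection{Uniform spectral estimates}

Write $\G(\lambda)=(\lambda-L)^{-1}$. For a variation $\delta q$, write $\delta L=iJP[\delta q]$. We say that $q$ has a \emph{gap $\rho$ at $k$} if $\eta_k-\eta_{k+1}\ge\rho$. In that case let $\Sigma$ be the boundary of the union of the discs of radius $\rho/2$ centred at $\lambda_1,\dots,\lambda_k$. The Riesz projection
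\begin{equation}
\Pp=\frac1{2\pi i}\oint_\Sigma\G(\lambda)\,d\lambda
\end{equation}
has rank $k$.

\begin{lemma}\label{spec}
Let $\|q\|^2\le M$ and $\rho>0$. The constants below depend only on $M$ and $\rho$.

(i) If $\im\lambda>0$ and $\lambda$ is at distance at least $\rho$ from the real axis and from all eigenvalues, then $\|\G\|\le C$ and $\|\delta L\,\G\|_{\rm HS}\le C\|\delta q\|$.

(ii) The $\eta_j$ are uniformly continuous on the ball $\|q\|^2\le M$, uniformly in $j$.

(iii) If $q$ has a gap $\rho$ at $k$, then $\|\Pp\|\le C$, the function $S_k$ is smooth near $q$, and
\begin{equation}\label{dS}
dS_k[\delta q]=\im\tr(\delta L\,\Pp),\qquad |d^2S_k[\delta q,\delta q]|\le C\|\delta q\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $\G=-(L_0-\lambda)^{-1}(1+K)^{-1}$, so by (F1) it suffices to bound $|a(\lambda)|$ from below. Suppose that $a_n(\zeta_n)\to0$ for admissible potentials $q_n$ and points $\zeta_n$. By (F1), the functions $a_n(\lambda+\re\zeta_n)$ form a normal family, and they tend to $1$ uniformly as $\im\lambda\to\infty$. So $\im\zeta_n$ is bounded, and a subsequence of these functions converges to an analytic function that is not identically zero. By Hurwitz's theorem, $a_n$ has a zero at distance $o(1)$ from $\zeta_n$. This is a contradiction.

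(ii) Fix $\epsilon>0$. By (\ref{trace}), at most $n=\lceil M/4\epsilon\rceil$ eigenvalues lie above height $\epsilon$. Put $\rho'=\epsilon/(2n+4)$. Some horizontal line with height in $(\epsilon,2\epsilon)$ is at distance more than $\rho'$ from all eigenvalues.

If $\|q'-q\|$ is small in terms of $M$ and $\rho'$, then (i) and the Neumann series apply along the segment from $q$ to $q'$. They show that no eigenvalue leaves the $\rho'$-neighbourhood of the real axis and the original eigenvalues. Each component of this neighbourhood above the line therefore keeps its number of eigenvalues, and it has diameter at most $2n\rho'\le\epsilon$. Hence every $\eta_j$ changes by at most $2\epsilon$.

(iii) By (\ref{trace}), $k\le M/4\rho$. So $\Sigma$ has bounded length, and (i) applies on it with $\rho/2$. Since $S_k=\im\tr(L\Pp)$, analytic perturbation theory gives the first formula. It also gives $d^2S_k=\im\frac1{2\pi i}\oint_\Sigma\tr(\delta L\,\G)^2d\lambda$, which is bounded by (i).
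\end{proof}

Individual eigenvalues are not differentiable where they collide. The next lemma shows that it suffices to control the sums above gaps.

\begin{lemma}\label{gap}
Let $q(\sigma)$ be a continuous curve in the ball $\|q\|^2\le M$, and let $\kappa(\sigma)\ge0$ be measurable and locally bounded. Suppose that whenever $q(\sigma)$ has a gap $\rho$ at $k$, the derivative $dS_k/d\sigma$ exists and $|dS_k/d\sigma|\le C(M,\rho)\kappa(\sigma)$. Then for every $\epsilon>0$ there is $\mu>0$, depending only on $M$, $\epsilon$ and the function $C$, such that
\[
\int_{\sigma_0}^{\sigma_1}\kappa\,d\sigma\le\mu\quad\Longrightarrow\quad\sup_j|\eta_j(\sigma_1)-\eta_j(\sigma_0)|\le\epsilon .
\]
\end{lemma}

\begin{proof}
Let $k_0=\lceil M/4\epsilon\rceil$. For $j>k_0$ we have $\eta_j\le\epsilon$, so only $j\le k_0$ matter. Choose an integer $n\ge k_0$ with $\alpha:=M/n\le\epsilon/4k_0$, and put $\rho=\alpha/n$. With $S_0=0$, define
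\[
m(\sigma)=\max_{0\le k\le n}\Bigl[S_k(\sigma)-S_k(\sigma_0)-\alpha k+\tfrac12\rho k^2\Bigr].
\]
Then $m\ge0$ and $m(\sigma_0)=0$. The term $k=n$ is at most $M/4-M/2<0$, so it is never maximal.

If the maximum is attained at $0<k<n$, the second difference in $k$ is nonpositive there. This means
\[
(\eta_k-\eta_{k+1})(\sigma)\ge\rho+(\eta_k-\eta_{k+1})(\sigma_0)\ge\rho .
\]
Every maximal term is therefore differentiable at $\sigma$, with derivative at most $C(M,\rho)\kappa$ in modulus. The same bound holds for the right derivative of the continuous function $m$. Hence $m(\sigma_1)\le C\mu$, and $S_k(\sigma_1)-S_k(\sigma_0)\le\alpha k+C\mu$.

Reversing the curve gives the opposite inequality. So $\eta_j$ changes by at most $2\alpha k_0+2C\mu$ for $j\le k_0$. This is at most $\epsilon$ for small $\mu$.
\end{proof}

\subsection{The drift of the amplitudes}

The following estimate is the key step. It is independent of the size of the function $w$.

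\begin{lemma}\label{drift}
Let $\|q\|^2\le M$, and let $q$ have a gap $\rho$ at $k$. Let $w(y)$ be real, bounded and Lipschitz, and let $z(y)$ be a bounded Hermitian $2\times2$ matrix. Put $W=w+\diag(z,z^T)$ and $\kappa=\|w'\|_\infty+\|z\|_\infty$. Then
\begin{equation}\label{key}
|\im\tr(W\Pp)|\le C(M,\rho)\,\kappa\sqrt{D_k(q)} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the bound $C\kappa$.} We have $[\G,w]=\G[L,w]\G$ and $[L,w]=-iJw'$. Lemma \ref{spec} thus gives
\begin{equation}\label{comm}
\|[\Pp,W]\|\le C\kappa .
\end{equation}
Let $\Pp_0$ be the orthogonal projection onto the range of $\Pp$. Then $\Pp_0\Pp=\Pp$ and $\Pp\Pp_0=\Pp_0$, and $\tr(W\Pp_0)$ is real. Therefore
\begin{equation}\label{ident}
\im\tr(W\Pp)=\im\tr\bigl(\Pp_0[\Pp,W]\bigr),
\end{equation}
and the right side is at most $Ck\kappa$ in modulus. This settles the case $\kappa=0$, so let $\kappa>0$.

\emph{Step 2: a deformation that preserves the mass.} For real $\theta$, let $X(y)$ be the unitary solution of $X_y=i\theta X(w+z)$ with $X(0)=I$. Put $q_\theta=XqX^T$ and $\Xi=\diag(X,\bar X)$. Then $\|q_\theta\|=\|q\|$, the curve $q_\theta$ is continuous in $L^2$, and
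\[
L[q_\theta]=\Xi\,(L-\theta W)\,\Xi^{-1}.
\]
So the bounds of Lemma \ref{spec} hold for $L-\theta W$. From now on $\G$ and $\Pp$ refer to this operator. At any gap, $dS_k(q_\theta)/d\theta=-\im\tr(W\Pp)$. Step 1 still applies, because $[W,w]=0$. By Lemma \ref{gap}, there is $\mu=\mu(M,\rho)$ such that $q_\theta$ has a gap $\rho/2$ at $k$ for $|\theta|\le\mu/\kappa$.

\emph{Step 3: the second derivative.} For an operator $A$, put $A^o=[\Pp,[\Pp,A]]$. Differentiating $\Pp^2=\Pp$ gives $\partial_\theta\Pp=(\partial_\theta\Pp)^o$. Also $\partial_\theta\Pp=-\frac1{2\pi i}\oint\G W\G\,d\lambda$, and $\G$ commutes with $\Pp$. Hence
\[
\frac{d}{d\theta}\tr(W\Pp)=-\frac1{2\pi i}\oint\tr(W^o\G W^o\G)\,d\lambda .
\]
The operator $W^o$ has rank at most $2k$, and its norm is at most $C\kappa$ by (\ref{comm}). So $F(\theta)=D_k(q_\theta)$ satisfies $|F''|\le C\kappa^2$ for $|\theta|\le\mu/\kappa$.

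By (\ref{trace}), $0\le F\le M$. Taylor's formula gives $|\theta||F'(0)|\le F(0)+C\kappa^2\theta^2$. If $F(0)>0$, the choice $|\theta|=(\mu/\kappa)\sqrt{F(0)/M}$ yields $|F'(0)|\le C\kappa\sqrt{F(0)}$. If $F(0)=0$, then $F'(0)=0$. Since $F'(0)=4\im\tr(W\Pp)$, this proves (\ref{key}).
\end{proof}

\begin{theorem}\label{thm1}
Let $q$ be any solution of Eq.~(\ref{q}) with $\|q\|^2\le M$, and let $t_1\le t_2$.

(a) For every $\epsilon>0$ there is $\mu=\mu(M,\epsilon)>0$ such that $\E(t_2)-\E(t_1)\le\mu$ implies $\sup_j|\eta_j(t_2)-\eta_j(t_1)|\le\epsilon$. In particular, if $\E(\infty)<\infty$, then every $\eta_j(t)$ has a limit as $t\to\infty$.

(b) If $q(t_1)$ has a gap $\rho$ at $k$, then
\begin{equation}\label{lip}
|S_k(t_2)-S_k(t_1)|+\bigl|\sqrt{D_k(t_2)}-\sqrt{D_k(t_1)}\bigr|\le C(M,\rho)\,[\E(t_2)-\E(t_1)] .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{spec}(ii) and well-posedness, it suffices to treat Schwartz solutions. With $h=V/2+b$, Eq.~(\ref{q}) reads
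\[
q_\tau=i(q_{yy}+2qq^\dagger q)+i(hq+qh^T).
\]
Consider a time at which $q$ has a gap $\rho$ at $k$. By (F3), the first term does not contribute to $dS_k/d\tau$. The second term gives
\[
\delta L=i[H,L]-W,\qquad H=\diag(h,-h^T),\qquad W=\tfrac12V_y+\diag(b_y,b_y^T).
\]
The generalized eigenfunctions of $L$ and $L^\dagger$ are Schwartz functions, so $\Pp$ has a Schwartz kernel. As $\Pp$ commutes with $L$, we have $\tr([H,L]\Pp)=0$. Equation (\ref{dS}) gives
\begin{equation}\label{evol}
\frac{dS_k}{d\tau}=-\im\tr(W\Pp).
\end{equation}
Truncate $V_y/2$ at the levels $\pm n$, which does not increase its Lipschitz constant. Apply Lemma \ref{drift} and let $n\to\infty$. Since the mass is conserved,
\begin{equation}\label{ode}
\Bigl|\frac{dD_k}{d\tau}\Bigr|=4\Bigl|\frac{dS_k}{d\tau}\Bigr|\le C(M,\rho)\bigl(\|V_{yy}\|_\infty+\|b_y\|_\infty\bigr)\sqrt{D_k}.
\end{equation}
As $D_k\le M$, part (a) follows from Lemma \ref{gap}.

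For (b), suppose first that $\E(t_2)-\E(t_1)\le\mu(M,\rho/4)$. By (a), a gap $\rho/2$ persists on $[t_1,t_2]$, and we integrate (\ref{ode}). In the opposite case (\ref{lip}) is trivial, because its left side is bounded in terms of $M$.
\end{proof}

\section{Nonlinear dynamics of nonautonomous solitons in a general trap}

We define the $N$-soliton family by
\begin{equation}
\M_N=\{q\in L^2:\ q=q^T,\ \eta_N>0,\ D_N=0\}.
\end{equation}
A member of $\M_N$ minimizes $D_N$, so the gradient of $D_N$ vanishes there. By (\ref{dS}), $q$ is then a finite sum of products of $L^2$ functions, and so $q\in L^1$. Lemma \ref{darboux} reduces it to zero in $N$ steps. Conversely, each Darboux step that adds an eigenvalue adds exactly the mass $4\eta$. Thus $\M_N$ consists of the symmetric potentials generated from the zero seed by $N$ rank-one Darboux steps.

The family $\M_1$ consists of the ferromagnetic solitons
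\begin{equation}
q=2\eta\,\sech[2\eta(y-y_0)]\,e^{-2i\xi y}\,\Pi,\qquad \Pi=\Pi^T,\quad|\Pi|=1,\quad\det\Pi=0 .
\end{equation}
The polar and split solitons of Refs.~\cite{Ieda,Ding}, with $\det\Pi\ne0$, have a double eigenvalue and belong to $\M_2$.

\subsection{The radiation mass and the distance to the soliton family}

\begin{proposition}\label{dist}
Given $N$ and $M$, there are $d_1>0$ and $C$ with the following property. If $q=q^T$, $\|q\|^2\le M$, $\eta_N\ge3/4$ and $D_N\le d_1$, then there is $q^\sharp\in\M_N$ with $\|q-q^\sharp\|\le C\sqrt{D_N(q)}$. If $q=\diag(u,0)$ with $u$ even, then $q^\sharp$ can be chosen of the same form.
\end{proposition}

\begin{proof}
Write $D=D_N$. Consider the open set $\mathcal O$ of all $2\times2$ potentials with $\|q\|^2<M+1$, $\eta_N>1/2$ and $D<d_0$, where $d_0\le1/4$ will be chosen small. On $\mathcal O$ we have $\eta_{N+1}\le D/4<1/16$, so $D$ is smooth there. Define $r=r(q)$ by $dD[\delta q]=2\re\int\tr(\delta q^\dagger r)\,dy$. We first prove the gradient inequality
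\begin{equation}\label{PL}
\sqrt{D}\le C\|r\|\quad\text{on }\mathcal O .
\end{equation}
By density we may assume $q\in L^1$.

\emph{Step 1: the gradient as a residue.} Define $R(y,\lambda)=\Phi J\Phi^{-1}$ for $\im\lambda>0$, and set $R(y,\bar\lambda)=R(y,\lambda)^\dagger$. In both half-planes $R$ is meromorphic, and
\begin{equation}\label{Req}
R_y=[i\lambda J+P,R].
\end{equation}
For $\im\lambda>0$, the Green's function of $\partial_y-i\lambda J-P$ is
\begin{equation}\label{green}
G(y,y')=\tfrac12\Phi(y)\,[J+\sgn(y-y')]\,\Phi(y')^{-1},
\end{equation}
and the kernel of $\G$ is $-iGJ$. Hence $\Pp(y,y)=-\frac i2R_+J$, where $R_+$ is the sum of the residues of $R$ at $\lambda_1,\dots,\lambda_N$.

Call the points $\lambda_j$ and $\bar\lambda_j$, $j\le N$, the marked points. The sum of the residues of $R$ at all of them is $R_1=R_++R_+^\dagger$. Substitution in (\ref{dS}) gives
\begin{equation}\label{r}
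r=q-i(R_1)_{12}.
\end{equation}
Let $\mathcal Cf$ denote the sum of the principal parts of $f$ at the marked points, and put $R^p=J+\mathcal CR$. Apply $\mathcal C$ to (\ref{Req}) and use $\mathcal C(\lambda R)=\lambda\,\mathcal CR-R_1$. With (\ref{r}), this gives
\begin{equation}\label{Rp}
R^p_y=[i\lambda J+P,R^p]+[J,P[r]].
\end{equation}

\emph{Step 2: removing the solitons.} Remove $\lambda_1,\dots,\lambda_N$ by Lemma \ref{darboux}. Let $\tilde q$ be the result, and let $T$ now be the product of the $N$ Darboux matrices. Then $\|\tilde q\|^2=D$. Since $T(\bar\lambda)^\dagger=T(\lambda)^{-1}$, we have $\tilde R=TRT^{-1}$ in both half-planes.

Let $\Sigma_1$ and $\Sigma_2$ bound the unions of the discs of radii $1/4$ and $1/8$ centred at the marked points. These contours have bounded length, lie in $|\im\lambda|\ge1/4$, and are at least $1/8$ apart. On them $T$ and $T^{-1}$ are bounded, uniformly in $y$.

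The free Green's function satisfies $|G_0|\le Ce^{-|y-y'|/4}$ for $\im\lambda\ge1/4$. For small $d_0$, the Neumann series for $\tilde G=G_0+G_0\tilde P\tilde G$ and Eq.~(\ref{green}) therefore give
\[
\sup_y|\tilde R-J|\le C\|\tilde q\|\qquad(|\im\lambda|\ge1/4).
\]
The function $T^{-1}JT$ is rational, equals $J$ at infinity, and has poles only at marked points. So $R^p-T^{-1}JT=\mathcal C[T^{-1}(\tilde R-J)T]$. Write the right side as a Cauchy integral over $\Sigma_2$. We find that the rational function $Y=TR^pT^{-1}-J$ obeys
\begin{equation}\label{Y}
\sup_{y,\ \lambda\in\Sigma_1}|Y|\le C\|\tilde q\| .
\end{equation}

\emph{Step 3: recovering $\tilde q$ from $r$.} By (\ref{inter}) and (\ref{Rp}),
\begin{equation}\label{Yeq}
(\partial_y+2i\lambda)Y_{12}=2\tilde q+Z_{12},\qquad Z=[\tilde P,Y]+T\,[J,P[r]]\,T^{-1}.
\end{equation}
On $\Sigma_1$, Eq.~(\ref{Y}) gives $\|Z\|\le C(\|\tilde q\|^2+\|r\|)$. Since $Y$ is bounded in $y$, we have $Y_{12}=(\partial_y+2i\lambda)^{-1}(2\tilde q+Z_{12})$ there, and this inverse has norm at most $2$ on $L^2$.

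Let $Y_1=\frac1{2\pi i}\oint_{\Sigma_1}Y\,d\lambda$. The term $(\partial_y+2i\lambda)^{-1}\tilde q$ is analytic inside $\Sigma_1$ and does not contribute. Thus
\[
\|(Y_1)_{12}\|\le C(\|\tilde q\|^2+\|r\|).
\]
On the other hand, $Y=Y_1/\lambda+O(\lambda^{-2})$ at infinity, and the limit $\lambda\to\infty$ in (\ref{Yeq}) gives $i(Y_1)_{12}=\tilde q-r$. Hence $\|\tilde q\|\le C\|r\|+C\|\tilde q\|^2$. For small $d_0$ this is (\ref{PL}).

\emph{Step 4: gradient descent.} We use the standard {\L}ojasiewicz argument. Solve $dq/d\sigma=-r(q)$, starting from the given $q$. By (\ref{PL}), while $D>0$,
\[
\frac{dD}{d\sigma}=-2\|r\|^2\le-cD,\qquad \frac{d\sqrt D}{d\sigma}\le-c\,\Bigl\|\frac{dq}{d\sigma}\Bigr\|.
\]
The trajectory therefore has length at most $C\sqrt{D(q)}$. If $d_1$ is small, Lemma \ref{spec}(ii) keeps it in a closed subset of $\mathcal O$. So it exists for all $\sigma$ and converges to a point $q^\sharp$ with $D=0$.

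The descent commutes with every linear isometry that preserves $D$. Transposition is one, because $L[q^T]$ is unitarily equivalent to the transpose of $L[q]$. Multiplication by $\diag(1,-1)$ on either side is another. So is $y\mapsto-y$, which sends $\lambda_j$ to $-\bar\lambda_j$. Thus $q^\sharp$ inherits the stated symmetries of $q$.
\end{proof}

\subsection{Stability of multisolitons}

Since $\ell_0$ is arbitrary, we may choose it so that the smallest amplitude is at least $1$.

\begin{theorem}\label{thm2}
For every $N$ and $\Lambda\ge1$ there are $\epsilon_0>0$ and $C$, depending on nothing else, with the following property. Let $q_*\in\M_N$ have amplitudes in $[1,\Lambda]$. Let $q=q^T$ solve Eq.~(\ref{q}), and put $\delta=\|q(0)-q_*\|$. At every time $t$ with $\delta+\E(t)\le\epsilon_0$ there is $q^\sharp(t)\in\M_N$ such that
\begin{equation}\label{main}
\|q(t)-q^\sharp(t)\|\le C\,[\delta+\E(t)],\qquad 0\le\|q\|^2-4S_N(t)\le C\,[\delta+\E(t)]^2 .
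\end{equation}
The amplitudes of $q(t)$ and of $q^\sharp(t)$ tend to those of $q_*$, uniformly, as $\delta+\E(t)\to0$. If $\delta+\E(\infty)\le\epsilon_0$, then (\ref{main}) holds for all $t\ge0$.
\end{theorem}

\begin{proof}
The mass is bounded in terms of $N$ and $\Lambda$. For small $\epsilon_0$, Lemma \ref{spec}(ii) gives a gap $1/2$ at $N$ on the segment from $q_*$ to $q(0)$. Both $D_N$ and its gradient vanish at $q_*$, so (\ref{dS}) gives $D_N(0)\le C\delta^2$.

Theorem \ref{thm1}(b) now yields $\sqrt{D_N(t)}\le C[\delta+\E(t)]$, and Theorem \ref{thm1}(a) yields $\eta_N(t)\ge3/4$. Proposition \ref{dist} supplies $q^\sharp(t)$. The statement on amplitudes follows from Theorem \ref{thm1}(a) and Lemma \ref{spec}(ii).
\end{proof}

The constants do not depend on the positions, velocities, polarizations or eigenvalue separations of the solitons. The estimate therefore holds through any number of collisions, and the potential need not be weak.

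For a polar soliton the whole family $\M_2$ is used, and the single-hump profile alone is not stable. Indeed, for $V=b=0$, the matrix $\diag(u_1,u_2)$ is a solution whenever $u_1$ and $u_2$ are scalar solitons. Two identical ones form a polar soliton. If $\tau(\infty)=\infty$, any difference in their velocities separates them.

\subsection{Time-independent gain}

Take $g=1$ and $\Gamma=-\Omega<0$. Then $\ell=\ell_0e^{-2\Omega t}$, and
\begin{equation}
\E(\infty)\le\frac{\ell_0^2}{4\Omega}\,\sup_{x,t}\bigl|U_{xx}-2\Omega^2\bigr|+\frac{\ell_0}{2\Omega}\,\sup_{x,t}|B_x| .
\end{equation}
Condition (\ref{cond}) requires $U_{xx}\equiv2\Omega^2$. Theorem \ref{thm2} requires only that the two suprema be finite and $\ell_0$ be small. The trap may be confining, anharmonic, a lattice, or time dependent.

Sufficiently narrow multisolitons thus compress forever, with amplitudes growing as $e^{2\Omega t}$ and a uniformly small relative error. By Theorem \ref{thm1}, the amplitudes $\eta_j$ converge for every initial state, with no smallness assumption.

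With no trap and no field, $\E(\infty)=\Omega\ell_0^2/2$. This proves the adiabatic amplification law of perturbation theory \cite{KM,KN} for all time, with relative error $O(\Omega\ell_0^2)$.

\subsection{Time-dependent gain and loss}

For $U=B=0$ we have $\E(t)=\frac12\int_0^t\ell\,|\ddot\ell|\,dt'$. Three cases, all with $g=1$, are worth recording.

(1) For the step-wise gain and the sign-reversible gain of Ref.~\cite{Ding}, $\Gamma$ and $\dot\Gamma$ decay exponentially as $t\to\infty$. So $\E(\infty)=O(\ell_0^2)$. Narrow step-wise and rogue-wave-like solitons are stable for all time with no trap at all.

(2) For the periodic profile $\Gamma=\Omega_0\sin\omega t$ the defect grows linearly. Without a trap, the theorem gives stability for times of order $\ell_0^{-2}$.

(3) For the decaying loss $\Gamma=\nu/[2(t+t_0)]$ with $0<\nu<1/2$,
\[
\E(\infty)=\frac{\nu(1-\nu)\,\ell_0^2}{2(1-2\nu)\,t_0}.
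\]
Narrow solitons survive forever, although the atom number tends to zero.

\section{Resonant interaction between bound solitons and sharpness of the criterion}

Let $\Theta(t)>0$ be continuous, with $\ell^4\Theta$ nonincreasing, and let $B=0$. We call the multisolitons \emph{robust with tolerance $\Theta$} if the following holds. For every $N$, every $q_*\in\M_N$ and every $\epsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{tol}
\|q(0)-q_*\|\le\delta,\qquad\Bigl\|U_{xx}-\frac{\ddot\ell}{2\ell}\Bigr\|_\infty\le\delta\,\Theta(t)\quad\text{for all }t
\end{equation}
imply $\mathrm{dist}(q(t),\M_N)\le\epsilon$ and $\sup_j|\eta_j(t)-\eta_j(q_*)|\le\epsilon$ for all $t\ge0$.

\begin{theorem}\label{thm3}
The multisolitons are robust with tolerance $\Theta$ if and only if $\int_0^\infty\ell^2\Theta\,dt<\infty$. If the integral diverges, robustness fails already for an exact two-soliton initial state and parabolic traps $U=U_p(t)x^2$.
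\end{theorem}

Taking $\Theta=1$ and $\ell$ nonincreasing gives the criterion $\int_0^\infty\ell^2dt<\infty$ stated in the abstract. For power-law compression $\ell\propto(1+t)^{-\nu}$, it holds exactly when $\nu>1/2$.

The proof drives a bound state of two solitons at resonance. Sakaguchi and Malomed \cite{SM} observed a similar resonance numerically, under modulation of the nonlinearity.

\begin{proof}
Sufficiency follows from Theorem \ref{thm2}, since (\ref{tol}) gives $\E(\infty)\le\delta\int\ell^2\Theta\,dt$.

Now let the integral diverge, and regard $\vartheta=\ell^4\Theta$ as a function of $\tau$. It is nonincreasing and $\int\vartheta\,d\tau=\infty$, so $\tau(\infty)=\infty$. We take $q=\diag(u,0)$ and $V=v(\tau)y^2$, which corresponds to $U_p=\ddot\ell/(4\ell)+\ell^{-4}v$. The trap condition in (\ref{tol}) becomes $2|v|\le\delta\vartheta$, and $u$ obeys
\[
iu_\tau+u_{yy}+2|u|^2u+vy^2u=0 .
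\]
We start from $u_*=4\sech2y$, the two-soliton with eigenvalues $3i$ and $i$ \cite{SY}. The solution stays even and Schwartz.

\emph{Step 1: the solution stays near a torus.} A scalar two-soliton with distinct eigenvalues is determined by them and by the constants $\beta_j$ in $\Psi_-=\beta_j\Psi_+$. It depends continuously on these data in $L^2$ \cite{FT}.

Suppose it is even and $\eta_1\ne\eta_2$. The symmetry $\lambda\mapsto-\bar\lambda$ makes both eigenvalues imaginary. The map $(\psi_1,\psi_2)(y)\mapsto(\bar\psi_2,\bar\psi_1)(-y)$ then preserves each eigenspace, which forces $|\beta_j|=1$.

Let $\mathcal T$ be the torus of two-solitons with eigenvalues $3i,i$ and $|\beta_1|=|\beta_2|=1$. It contains $u_*$. The flow with $v=0$ rotates $\beta_1$ and $\beta_2$ with frequencies $36$ and $4$. So, up to a constant phase, $\mathcal T$ is a single orbit, of period $p=\pi/16$.

By Theorem \ref{thm2} and the last part of Proposition \ref{dist}, the distance from $u$ to $\mathcal T$ is as small as we wish while $\E\le\epsilon_1$, provided that $\epsilon_1$ is small.

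\emph{Step 2: the response is not zero.} Near $\mathcal T$ there is a gap at $k=1$. Equations (\ref{evol}) and (\ref{ident}) give
\[
\frac{d\eta_1}{d\tau}=v\,f(u),\qquad f(u)=-\im\tr\bigl(\Pp_0[\Pp,y]\bigr),\qquad[\Pp,y]=-\frac1{2\pi}\oint_\Sigma\G J\G\,d\lambda .
\]
The last formula shows that $f$ is continuous in $L^2$ near $\mathcal T$. It is also invariant under constant phases.

For $u\in\mathcal T$, the number $f(u)$ is the derivative of $\eta_1$ along the curve $e^{i\theta y^2}u$ at $\theta=0$. For small $\theta$ the eigenvalues remain imaginary, and the classical trace identities \cite{FT} read
\[
\|u\|^2=4(\eta_1+\eta_2)+\mathcal R_0,\qquad\int(|u_y|^2-|u|^4)\,dy=-\tfrac{16}3(\eta_1^3+\eta_2^3)+\mathcal R_2 .
\]
The contributions $\mathcal R_0$ and $\mathcal R_2$ of the continuous spectrum are nonnegative and vanish at $\theta=0$. They are differentiable in $\theta$, because the other terms are. So their derivatives vanish at $\theta=0$. Differentiating both identities gives
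\[
f(u)=-\frac{A(u)}{32},\qquad A(u)=\int y\,\im(\bar uu_y)\,dy\qquad(u\in\mathcal T).
\]
For $v=0$, the virial identity is $dA/d\tau=\int(2|u_y|^2-|u|^4)\,dy$. At $u_*$ this equals $-128$. Hence $f$ does not vanish identically on any orbit in $\mathcal T$.

\emph{Step 3: the resonant trap.} We construct $v$ successively on the intervals $I_n=[np,(n+1)p]$. Choose a point of $\mathcal T$ nearest to $u(np)$, and let $u_n(\tau)$ be its evolution on $I_n$ with $v=0$. Put $f_n=f(u_n)$, $\vartheta_n=\vartheta((n+1)p)$, and
\[
v(\tau)=\frac{\delta\,\vartheta_n}{2\max_{\mathcal T}|f|}\,\sin^2\Bigl(\frac{\pi\tau}p\Bigr)f_n(\tau),\qquad\tau\in I_n .
\]
This function is continuous and satisfies $2|v|\le\delta\vartheta$. On $I_n$,
\[
\frac d{d\tau}\|u-u_n\|\le C\bigl(\|u\|_\infty^2+\|u_n\|_\infty^2\bigr)\|u-u_n\|+|v|\,\|y^2u_n\| .
\]
The local Strichartz estimates \cite{Carles} bound $\int_{I_n}\|u\|_\infty^2d\tau$ uniformly for $|v|\le1$. By Gronwall's inequality and Step 1, $f(u)-f_n$ is uniformly small on $I_n$ if $\epsilon_1$ and $\delta$ are small and $\E\le\epsilon_1$.

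By Step 2 and the compactness of $\mathcal T$, the integral $\int_{I_n}\sin^2(\pi\tau/p)f_n^2\,d\tau$ has a positive lower bound. So we can fix $\epsilon_1$ and $c>0$ such that, for all small $\delta$ and while $\E\le\epsilon_1$, each interval $I_n$ raises $\eta_1$ by at least $c\delta\vartheta_n$. It raises $\E$ by at most $p\delta\vartheta_n$.

The series $\sum\vartheta_n$ diverges. Continue until $p\delta\sum\vartheta_n$ first exceeds $\epsilon_1/2$, and set $v=0$ afterwards. For small $\delta$ the defect never exceeds $\epsilon_1$, while $\eta_1$ has grown by at least $c\epsilon_1/2p$. This number does not depend on $\delta$, so robustness fails.
\end{proof}

In this example the change in $\eta_1$ is at least $(c/p)\,\E$. The linear dependence on the defect in (\ref{lip}) is therefore optimal, however weak the perturbation of the trap.

\section{Conclusions}

The integrability condition (\ref{cond}) is needed for the known explicit formulas, but not for the persistence of nonautonomous spin-1 solitons. Their stability is governed by the defect (\ref{defect}), in which the mismatch of the trap curvature is weighted by the squared soliton width. The defect controls the amplitudes of every solution, and it bounds linearly the distance of a perturbed multisoliton from the soliton family. For monotone tolerances, finiteness of the corresponding integral is necessary and sufficient for all-time robustness. The results also cover the scalar GP equation, through the reduction $Q=\diag(\phi,0)$.

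We have kept the equality of the two interaction constants and omitted the quadratic Zeeman effect. The constants in the theorems are not explicit. The theorems control the shape and amplitudes of the solitons, but they do not track positions or phases. They concern the one-dimensional mean-field model, which describes a real condensate only while $\ell$ exceeds the transverse size. Whether a single ferromagnetic soliton is stable under a weaker condition than multisolitons remains open.

\end{document}
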